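\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\lo}{\widetilde{Z}_{\wedge}}
\newcommand{\hi}{\widetilde{Z}_{\vee}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\artanh}{artanh}

\title{\Large\bf A Sharp Exclusion Principle for Continuous Instruments:
The Exact Error of the $\Gamma$ Model and the Strengthened-IV Designs That Avoid It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matched studies with a continuous instrumental variable (IV) often describe hidden bias by the $\Gamma$ model, in which the probability of encouragement within a pair does not depend on the two doses. The exclusion principle of Heng, Zhang, Han, Lorch and Small says that no smooth, factorized population with hidden bias generates such a model. It does not say how large the discrepancy is, or whether it persists when the design forms only some pairs of doses. In this article, we answer both questions. First, for arbitrary dose densities, we find the exact trade-off between the amount of hidden bias and its dependence on the doses. This gives the smallest possible mean absolute error of the $\Gamma$ model in closed form for every $\Gamma$. Second, we find the smallest Hellinger distance between a population and the $\Gamma$ model for any number of pairs, and show that only logistic shifts attain it. Third, we give a necessary and sufficient condition on a matched design for the principle to hold, with the optimal constant on the log-odds scale. A caliper design obeys the principle exactly when the caliper is less than half the range of the doses. With a strictly monotone first stage, a design that maximizes the compliance rate never obeys it.
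\end{abstract}

\section{Introduction}
\subsection{Continuous instruments and hidden bias in matched studies}
Near/far matching pairs subjects who have similar covariates but different doses of a continuous IV, and regards one member of each pair as encouraged to take the treatment. In \citet{baiocchi}, the dose is a mother's excess travel time to a high-level neonatal intensive care unit, and the mother with the shorter time is the encouraged one. The IV is strengthened by forcing the paired doses apart, usually at the price of discarding subjects.

Since the dose is not randomized, such a study needs a sensitivity analysis. A common choice is the $\Gamma$ model of \citet[Chapter~4]{rosenbaum2002}, applied to the binary encouragement. In this model, the chance that a subject is encouraged depends on the unmeasured confounders of the pair. It is the same whether the travel times differ by a minute or by an hour.

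\subsection{The exclusion principle and later work}
\citet[Theorem~2]{heng} asked whether a population, before matching, can give rise to this model. They considered dose densities that factor into two-way interactions, with a smooth interaction between dose and confounder. In this class, they proved that the within-pair assignment probability cannot be both biased and free of the doses. They called the result an exclusion principle.

The closest later result is that of \citet[Theorem~3.1]{hck}. Again for smooth, factorized models, they showed that bounds with a common $\Gamma$ cannot in general be valid and sharp for all pairs at once. Other work replaces the $\Gamma$ model by one that involves the doses, in the tradition of \citet{rosenbaum1989}; see \citet{zsh}, \citet{zh} and \citet{chen}. A related characterization is known for competing risks, where the time and the cause of the first failure are independent exactly when the cause-specific hazards are proportional \citep{kochar}.

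\subsection{The $\Gamma$ model is excluded, but by how much, and for which designs?}
Both impossibility results are qualitative. They leave open that a rough density could generate the $\Gamma$ model, or that smooth ones could approximate it arbitrarily well. They also refer to all possible pairs of doses, although the purpose of strengthening is to form only some of them.

Section~\ref{sec:review} fixes notation. Section~\ref{sec:sharp} removes the factorization and smoothness assumptions and replaces the exclusion principle by inequalities that are attained for every $\Gamma$. Theorem~\ref{thm:main} is the main result. Section~\ref{sec:design} determines the designs to which the principle applies. We are not aware of earlier results of either kind. All proofs are given in the Supplementary Material.

\section{Review: dose assignment in pair-matched studies}\label{sec:review}
\subsection{From the population to a matched pair}
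Let $\xi(z,\mathbf{x},u)$ be the density of the dose $\tZ$ given observed covariates $\mathbf{X}=\mathbf{x}$ and an unmeasured confounder $U=u$. As in \citet{rosenbaum1989}, we hold fixed the covariates, confounders and potential outcomes, and the doses are independent with these densities.

Consider two subjects with the same $\mathbf{x}$ and confounders $u_1,u_2$. Write $\xi_j=\xi(\cdot,\mathbf{x},u_j)$, and let $\lo$ and $\hi$ be the smaller and the larger of their doses $\tZ_1,\tZ_2$. Subject 1 is encouraged if $\tZ_1<\tZ_2$. Given $(\lo,\hi)=(s,t)$, this has probability
\begin{equation}\label{eq:p}
p(s,t)=\frac{\xi_1(s)\xi_2(t)}{\xi_1(s)\xi_2(t)+\xi_2(s)\xi_1(t)},\qquad s<t.
\end{equation}
The denominator is the density of $(\lo,\hi)$ when the pair is formed without regard to the doses. We write $\E$ for expectation under this density, $p$ for $p(\lo,\hi)$, and
\[
\theta=\E[p]=P(\tZ_1<\tZ_2).
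\]
Thus $|\theta-1/2|$ measures the hidden bias in the encouragement, and the spread of $p$ measures its dependence on the doses. Pairs selected by their doses are treated in Section~\ref{sec:design}.

\subsection{The $\Gamma$ model and the exclusion principle}
The $\Gamma$ model asserts that, for some $\gamma\ge0$ and $u_1,u_2\in[0,1]$,
\begin{equation}\label{eq:gamma}
p(s,t)=\frac{\exp(\gamma u_1)}{\exp(\gamma u_1)+\exp(\gamma u_2)}.
\end{equation}
Label the subjects so that $u_1\ge u_2$. We use $\Gamma$ for the odds $\exp\{\gamma(u_1-u_2)\}$ asserted for the pair, so that (\ref{eq:gamma}) reads $p\equiv\Gamma/(1+\Gamma)$. For the worst-case allocation $u_1=1$, $u_2=0$, this is the usual sensitivity parameter.

Let $\mathcal{G}$ be the class of densities of the form $\eta(\mathbf{x},u)\zeta(z,\mathbf{x})\vartheta(z,u)$ with $\vartheta$ twice continuously differentiable. For positive $\xi\in\mathcal{G}$, the exclusion principle of \citet{heng} states that if $p(s,t)$ is free of $(s,t)$ for all $\mathbf{x},u_1,u_2$, then $\tZ$ is independent of $U$ given $\mathbf{X}$.

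\section{How close can a population come to the $\Gamma$ model?}\label{sec:sharp}
In this section, $\xi_1$ and $\xi_2$ are arbitrary probability densities on $\mathbb{R}$. For $\Gamma>1$, put
\[
q=\frac{\Gamma}{1+\Gamma},\qquad r=\sqrt{\Gamma},\qquad g=\log r,\qquad C=\cosh g,\qquad S=\sinh g .
\]

\subsection{The exact trade-off between hidden bias and dose dependence}
For an angle $\psi\in(0,\pi/2]$, let $m=m(\psi)$ be the integer with $m\psi<\pi\le(m+1)\psi$. Write
\[
A_k=\cos\frac{(k-1)\psi}{2},\qquad B_k=-\cos\frac{(k+1)\psi}{2}.
\]
For $k\in\{m,m+1\}$ we have $A_k>0$ and $B_k\ge0$, and we define
\begin{equation}\label{eq:W}
W_k=r^{k}\,\frac{rA_k+B_k}{A_k+rB_k},\qquad W(\psi)=W_m .
\end{equation}
Since $A_m>B_m$, we have $r^m<W(\psi)\le r^{m+1}$. In particular, $W(\psi)\to\infty$ as $\psi\to0$. Also, $W(\pi/k)=\Gamma^{k/2}$ for every integer $k\ge2$.

\begin{Theorem}[A sharp exclusion principle]\label{thm:main}
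For all densities $\xi_1,\xi_2$ and every $\Gamma>1$,
\begin{equation}\label{eq:main}
\E[(q-p)_+]\ \ge\ \sup_{0<\psi\le\pi/2}\Big(1-\frac{\cos\psi}{C}\Big)\Big(\frac{W(\psi)}{1+W(\psi)}-\theta\Big).
\end{equation}
For every $\Gamma>1$ and every $\theta\in[0,1]$, there are densities with $\E[p]=\theta$ for which equality holds.
\end{Theorem}

The function $q\mapsto\E[(q-p)_+]$ determines the distribution of $p$. Theorem~\ref{thm:main} gives its exact minimum at each $q>1/2$ and each value of the mean, and exchanging the two subjects covers $q<1/2$. If $p$ were constant, the function would be $(q-\theta)_+$. The angle $\psi=\pi/2$ returns the trivial bound $q-\theta$, and smaller angles show how far from constant $p$ has to be.

The proof is in Supplementary Material A.1--A.3, and the idea is as follows. Pooling adjacent doses reduces the problem to an increasing likelihood ratio $\xi_2/\xi_1$. The inequality then says that a translation-invariant quadratic form in the measure $\sqrt{\xi_1\xi_2}$, placed on the scale of the log likelihood ratio, is nonnegative. An exact averaging identity moves this measure to a lattice, where the minimizers are truncated cosines. Accordingly, for $1/2<\theta<1$ the bound is attained by a likelihood ratio that is a finite staircase, rising by the factor $\Gamma$ at each step.

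\subsection{The smallest error of the $\Gamma$ model}
Suppose we keep the two doses of a pair but reallocate them according to the $\Gamma$ model. The total variation distance between the resulting law of $(\tZ_1,\tZ_2)$ and the true one is $\E|p-q|$. Let $\Delta(\Gamma)$ be its infimum over all $\xi_1,\xi_2$.

\begin{Corollary}[The exact error of the $\Gamma$ model]\label{cor:tv}
The infimum is attained and is positive for every $\Gamma>1$. It equals
\[
\Delta(\Gamma)=
\begin{cases}
\dfrac{1}{1+\Gamma}-\dfrac{1}{1+W(\arccos(C/2))}, & 1<\Gamma<7+4\sqrt3,\\[2ex]
\dfrac{1}{1+\Gamma}, & \Gamma\ge7+4\sqrt3 .
\end{cases}
\]
For $1<\Gamma\le3+2\sqrt2\approx5.83$, this simplifies to
\[
\Delta(\Gamma)=\frac{2\Gamma(\Gamma-1)}{(\Gamma+1)(\Gamma^2+6\Gamma+1)}.
\]
\end{Corollary}

At $\Gamma=2$, the model asserts $p=2/3$. In every population this is wrong by at least $4/51$ on average, which is $47\%$ of the asserted departure from $1/2$. Table~\ref{tab} gives other values. The closest population constructed in the proof has three levels of the likelihood ratio when $\Gamma\le3+2\sqrt2$. The number of levels tends to infinity as $\Gamma$ increases to $7+4\sqrt3\approx13.93$. From that point on, no population does better than one in which subject 1 always has the lower dose.

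\begin{table}[ht]
\centering
\caption{The bias asserted by the $\Gamma$ model, its smallest mean absolute error (Corollary~\ref{cor:tv}), and its largest squared Hellinger affinity with a population for one pair (Theorem~\ref{thm:hell}).}\label{tab}
\begin{tabular}{lcccccc}
\toprule
$\Gamma$ & 1.5 & 2 & 3 & 5 & 10 & 20\\
\midrule
$q-1/2$ & 0.100 & 0.167 & 0.250 & 0.333 & 0.409 & 0.452\\
$\Delta(\Gamma)$ & 0.049 & 0.078 & 0.107 & 0.119 & 0.090 & 0.048\\
$\rho(\Gamma)^2$ & 0.997 & 0.991 & 0.980 & 0.967 & 0.960 & 0.965\\
\bottomrule
\end{tabular}
\end{table}

One may also start from a population and fit the dose-free probability $\theta$ to it. For $1/2<\theta<1$, the exact minimum of $\E|p-\theta|$ is twice the right side of (\ref{eq:main}) at $q=\theta$. The following consequence is easier to read.

\begin{Corollary}[Hidden bias forces dose dependence]\label{cor:fit}
For all densities $\xi_1,\xi_2$,
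\[
\E|p-\theta|\ \ge\ (4-2\sqrt2)\,\theta(1-\theta)\,|2\theta-1|,
\]
and the constant $4-2\sqrt2$ cannot be increased. Moreover, $p$ is almost surely constant if and only if $\xi_1=\xi_2$ almost everywhere or $\theta\in\{0,1\}$.
\end{Corollary}

The case $\theta\in\{0,1\}$ means that one dose distribution lies entirely to the left of the other. It cannot occur if the two densities are positive on the same set. Applying the last statement to all $\mathbf{x},u_1,u_2$ therefore gives the exclusion principle of \citet{heng} with no factorization or smoothness, and with $U$ of any dimension.

\begin{Remark}\rm
The infimum $\Delta(\Gamma)$ does not change if only $\mathcal{G}$ is allowed. Indeed,
\[
\E|p-q|=\iint_{s<t}|(1-q)\xi_1(s)\xi_2(t)-q\,\xi_2(s)\xi_1(t)|\,ds\,dt
\]
is continuous in $(\xi_1,\xi_2)$ in $L^1$. We may thus convolve a minimizing pair with a narrow normal density and take $\vartheta(z,u)=\xi_1(z)^u\xi_2(z)^{1-u}$.
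\end{Remark}

\subsection{How the error accumulates across matched pairs}
Now consider $I$ pairs with independent doses. Let $P$ be the law of the $2I$ doses, and let $F_{i1},F_{i2}$ be the dose distribution functions in pair $i$. Say that a law $Q$ \emph{obeys the $\Gamma$ model} with odds $\Gamma_1,\dots,\Gamma_I>1$ if, given the smaller and larger doses of all pairs, the encouragement indicators are independent with these odds. The joint law of the smaller and larger doses under $Q$ is unrestricted.

\begin{Theorem}[The exact Hellinger distance]\label{thm:hell}
Define $\rho(\Gamma)\in(0,1)$ by
\[
\rho(\Gamma)^2=\frac12\Big\{1+\frac{\tanh g}{\tanh(\sinh g)}\Big\}.
\]
For every $P$ and every $Q$ that obeys the $\Gamma$ model,
\[
\int\sqrt{dP\,dQ}\ \le\ \prod_{i=1}^I\rho(\Gamma_i).
\]
Equality holds for some $Q$ if and only if
$\logit F_{i2}=\logit F_{i1}-(\Gamma_i^{1/2}-\Gamma_i^{-1/2})$ for all $i$.
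\end{Theorem}

In Hellinger distance, then, the closest populations are the logistic shift (proportional odds) models. The total variation distance between $P$ and $Q$ is at least $1-\prod_i\rho(\Gamma_i)$. With $1{,}000$ pairs and $\Gamma_i=2$, it exceeds $0.98$ for every population.

\section{Which matched designs obey the exclusion principle?}\label{sec:design}
\subsection{A necessary and sufficient condition}
Fix $\mathbf{x}$. Suppose that the observed dose density $f_0$ at $\mathbf{x}$ is positive on an open interval $J$ and zero elsewhere, and let $F_0$ be its distribution function. Call a population \emph{compatible} if every $\xi(\cdot,\mathbf{x},u)$ is positive exactly on $J$ and their mixture over $U$ is $f_0$.

We describe a design by the distribution $\mu$ of the dose pairs $(\lo,\hi)$ that it forms at $\mathbf{x}$. Thus $\mu$ is a distribution on $\{(s,t)\in J^2:s<t\}$ with absolutely continuous marginals. A matching algorithm that uses only covariates and doses leaves the law of $U$ given $(\tZ,\mathbf{X})$ unchanged, so (\ref{eq:p}) still gives the assignment probability. Now, however, (\ref{eq:gamma}) is needed only for $\mu$-almost every $(s,t)$. All functions below are measurable.

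\begin{Definition}[A graded design]
A design $\mu$ is \emph{graded} if $\ell(\hi)-\ell(\lo)=1$ holds $\mu$-almost surely for some $\ell:J\to\mathbb{R}$. Its \emph{exclusion constant} is
\[
\kappa(\mu)=\inf_{\ell:J\to\mathbb{Z}}\E_\mu\big|\ell(\hi)-\ell(\lo)-1\big| .
\]
\end{Definition}

For example, a design is graded if every pair straddles one fixed dose.

\begin{Theorem}[The exclusion principle for an arbitrary design]\label{thm:design}
Let $\mu$ be a design.
\begin{enumerate}
\item[(i)] There are a compatible population and $u_1,u_2$ for which $p$ is $\mu$-almost surely a constant other than $1/2$ if and only if $\mu$ is graded. In that case, for every $\gamma$, the model
\begin{equation}\label{eq:pop}
\xi(z,\mathbf{x},u)\ \propto\ f_0(z)\,\frac{\exp\{-\gamma u\ell(z)\}}{1+\exp\{-\gamma\ell(z)\}}
\end{equation}
is compatible for a suitable law of $U$, and satisfies (\ref{eq:gamma}) $\mu$-almost surely for all $u_1,u_2\in[0,1]$.
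\item[(ii)] For every $\Gamma>1$, the infimum of $\E_\mu|\logit p-\log\Gamma|$ over compatible populations and $u_1,u_2$ is $\kappa(\mu)\log\Gamma$.
\item[(iii)] $\kappa(\mu)$ is the maximum of $\E_\mu[\varphi]$ over functions $\varphi(s,t)$ such that $|\varphi|\le1$ and $\E_\mu[\varphi\cdot\{h(\hi)-h(\lo)\}]=0$ for all bounded $h$.
\item[(iv)] If $\mu$ has a density, then $\kappa(\mu)=0$ if and only if $\mu$ is graded.
\end{enumerate}
\end{Theorem}

The reason is that $\logit p(s,t)=h(t)-h(s)$ with $h=\log(\xi_2/\xi_1)$, so the log odds sum to zero around any cycle of doses. The same structure underlies ranking from paired comparisons, and (iii) is a continuous version of the $\ell_1$ duality in \citet{jiang}. Model (\ref{eq:pop}) is the dose model of \citet{rosenbaum1989} with a dose link, as in \citet{hck}. Here the link is determined by the design.

\subsection{Application to strengthened-IV designs}
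Write $|J|\in(0,\infty]$ for the length of $J$, and let $e(z)$ be the probability of taking the treatment at dose $z$ and covariates $\mathbf{x}$. The compliance rate of a design is $\E_\mu[e(\lo)-e(\hi)]$. A design can be formed from a fraction $\varrho$ of the subjects if the sum of its two marginal densities is at most $2f_0/\varrho$.

\begin{Theorem}[Strengthening and the exclusion principle]\label{thm:strong}
\
\begin{enumerate}
\item[(a)] Suppose that $\mu$ has a density that is positive exactly when $t-s\ge\Lambda$, where $0\le\Lambda<|J|$. If $\Lambda<|J|/2$, then $\kappa(\mu)>0$. If $\Lambda\ge|J|/2$, then $\mu$ is graded.
\item[(b)] Suppose that the ranks $(F_0(\lo),F_0(\hi))$ have density $\omega(t-s)$ on $0<s<t<1$, with $\omega$ nondecreasing. Then $\kappa(\mu)$ is the fraction of pairs whose doses lie on the same side of the median of $F_0$. For a rank caliper $\omega(d)\propto\mathbf{1}\{d\ge\Lambda\}$ with $0\le\Lambda<1$,
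\[
\kappa(\mu)=\frac{(1-2\Lambda)_+^2}{2(1-\Lambda)^2}.
\]
\item[(c)] Suppose that $e$ is strictly decreasing. Among designs that can be formed from a fraction $\varrho\in(0,1]$ of the subjects, every design that maximizes the compliance rate is graded.
\end{enumerate}
If $\Lambda>|J|/2$ in (a), or $\varrho<1$ in (c), then $\ell$ can be chosen smooth, so that (\ref{eq:pop}) belongs to $\mathcal{G}$ for the given $\mathbf{x}$.
\end{Theorem}

Without a caliper, the log odds asserted by the $\Gamma$ model are wrong on average by at least half their value. A rank caliper of $1/4$ lowers the unavoidable fraction to $2/9$, and a rank caliper of $1/2$ lowers it to zero. The last statement of the theorem shows that the exclusion principle fails, even within $\mathcal{G}$, if freedom from the doses is required only of the pairs actually formed. This does not contradict \citet{heng}, whose proof uses all pairs of doses.

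\section{Discussion: implications for design and sensitivity analysis}
When doses are paired freely, the $\Gamma$ model is at a definite distance from every population, and Section~\ref{sec:sharp} gives that distance exactly. For small and moderate $\Gamma$, the error is of the same order as the bias being modeled. Enough strengthening removes the obstruction. A simple diagnostic is the smallest fraction of pairs that fail to straddle a single cut point. It is always an upper bound on $\kappa(\mu)$, and it equals $\kappa(\mu)$ for the designs of Theorem~\ref{thm:strong}(b).

Two cautions apply. First, our results concern the equality (\ref{eq:gamma}). Worst-case $p$-values need only the inequality $1-q\le p\le q$, and remain valid whenever it holds in every pair. Second, a graded design makes the $\Gamma$ model correct for some compatible population, which need not be the true one. The warning of \citet{heng} about using the $\Gamma$ model to compare designs therefore still applies. Finally, we have treated only pairs, and the constants for strengthened designs are on the log-odds scale. We do not know the analogue of Theorem~\ref{thm:main} for larger matched sets.

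\begin{thebibliography}{99}
\bibitem[Ayer et~al.(1955)]{ayer}
Ayer, M., Brunk, H.~D., Ewing, G.~M., Reid, W.~T., and Silverman, E. (1955). An empirical distribution function for sampling with incomplete information. {\em Annals of Mathematical Statistics}, 26:641--647.

\bibitem[Baiocchi et~al.(2010)]{baiocchi}
Baiocchi, M., Small, D.~S., Lorch, S., and Rosenbaum, P.~R. (2010). Building a stronger instrument in an observational study of perinatal care for premature infants. {\em Journal of the American Statistical Association}, 105:1285--1296.

\bibitem[Chen et~al.(2024)]{chen}
Chen, Z., Cho, M.~H., and Zhang, B. (2024). Manipulating a continuous instrumental variable in an observational study of premature babies. arXiv:2404.17734.

\bibitem[Heng et~al.(2024)]{hck}
Heng, S., Chiu, E.~K., and Kang, H. (2024). Towards robust matched observational studies with general treatment types: consistency, efficiency, and adaptivity. arXiv:2403.14152, revised version.

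\bibitem[Heng et~al.(2019)]{heng}
Heng, S., Zhang, B., Han, X., Lorch, S.~A., and Small, D.~S. (2019). Re-evaluating strengthened-IV designs: asymptotic efficiency, bias formula, and the validity and power of sensitivity analyses. arXiv:1911.09171. Published in 2023 as ``Instrumental variables: to strengthen or not to strengthen?'', {\em Journal of the Royal Statistical Society, Series A}. Theorem numbers refer to the preprint.

\bibitem[Jiang et~al.(2011)]{jiang}
Jiang, X., Lim, L.-H., Yao, Y., and Ye, Y. (2011). Statistical ranking and combinatorial Hodge theory. {\em Mathematical Programming}, 127:203--244.

\bibitem[Kochar and Proschan(1991)]{kochar}
Kochar, S.~C. and Proschan, F. (1991). Independence of time and cause of failure in the multiple dependent competing risks model. {\em Statistica Sinica}, 1:295--299.

\bibitem[Rosenbaum(1989)]{rosenbaum1989}
Rosenbaum, P.~R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. {\em Scandinavian Journal of Statistics}, 16:227--236.

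\bibitem[Rosenbaum(2002)]{rosenbaum2002}
Rosenbaum, P.~R. (2002). {\em Observational Studies}. Springer.

\bibitem[Zhang and Heng(2024)]{zh}
Zhang, J. and Heng, S. (2024). Bridging the gap between design and analysis: randomization inference and sensitivity analysis for matched observational studies with treatment doses. arXiv:2409.12848.

\bibitem[Zhang et~al.(2024)]{zsh}
Zhang, J., Small, D.~S., and Heng, S. (2024). Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes. arXiv:2401.06909.
\end{thebibliography}

\clearpage
\begin{center}
{\large\bf Supplementary Material A: Proofs for Section~\ref{sec:sharp}}
\end{center}

\subsection*{A.1: An inequality on the lattice}
Fix $\Gamma>1$ and $\psi\in(0,\pi/2]$. Put
\[
c=\frac{S}{C-\cos\psi},\qquad H(x)=\frac{\{\sinh(g-|x|)\}_+}{S},\qquad
K_\alpha(x)=cH(x)-e^{-|x|}+\alpha\cosh x .
\]
For integers $n$, we have $K_\alpha(ng)=c\mathbf{1}\{n=0\}-r^{-|n|}+\alpha\cosh(ng)$. For a finitely supported sequence $a$, indexed by $\mathbb{Z}$ or by $\mathbb{Z}+\frac12$, let
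\[
y_n=\sum_lK_\alpha((n-l)g)\,a_l,\qquad \cQ_\alpha(a)=\sum_na_ny_n,\qquad
N(a)=\sum_{n,l}a_na_l\cosh((n-l)g).
\]
Both forms are invariant under shifts of the index, and $\cQ_\alpha=\cQ_0+\alpha N$. The operator $v_n\mapsto v_{n+1}-2Cv_n+v_{n-1}$ annihilates $r^{\pm n}$ and maps $r^{-|n|}$ to $-2S\mathbf{1}\{n=0\}$. Since $S=c(C-\cos\psi)$, it follows that, for every $\alpha$,
\begin{equation}\label{eq:rec}
y_{n+1}-2Cy_n+y_{n-1}=c\,(a_{n+1}-2a_n\cos\psi+a_{n-1}).
\end{equation}

For $k\ge1$ and $\nu=(k-1)/2$, let $a^{(k)}_n=\cos(n\psi)$ for $n=-\nu,-\nu+1,\dots,\nu$, and let $a^{(k)}_n=0$ otherwise. Such sequences are familiar from Fej\'er's extremal problem for nonnegative trigonometric polynomials. For $a=a^{(k)}$,
\begin{equation}\label{eq:bdry}
\big(a_{n+1}-2a_n\cos\psi+a_{n-1}\big)_n=B_k(\delta_\nu+\delta_{-\nu})+A_k(\delta_{\nu+1}+\delta_{-\nu-1}),
\end{equation}
where $\delta_j$ is the unit sequence at $j$. By (\ref{eq:rec}) at $n=\nu$, and by symmetry if $k=1$,
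\begin{equation}\label{eq:next}
\text{if $a=a^{(k)}$ and $y_{-\nu}=\dots=y_\nu=0$, then $y_{\nu+1}=cB_k$.}
\end{equation}

\begin{Lemma}\label{lem:cos}
Let $k\in\{m,m+1\}$ and $\alpha_k=2/(1+W_k)$. For $a=a^{(k)}$ and $\alpha=\alpha_k$, we have $y_{-\nu}=\dots=y_\nu=0$, and hence $\cQ_{\alpha_k}(a^{(k)})=0$. Moreover, $\alpha_{m+1}\le\alpha_m$, with equality if $(m+1)\psi=\pi$.
\end{Lemma}

\begin{proof}
Let $M=\sum_na_n\cosh(ng)=\sum_na_nr^{n}$ and $V=A_k\cosh((\nu+1)g)+B_k\cosh(\nu g)$. Summing (\ref{eq:bdry}) against $\cosh(ng)$ gives $(C-\cos\psi)M=V$, that is, $M=cV/S$. Using the identity $r^{-\nu}\cosh((\nu+1)g)-S=r^{-\nu-1}\cosh(\nu g)$, we obtain
\begin{align*}
y_\nu&=cA_k-r^{-\nu}M+\alpha M\cosh(\nu g)\\
&=\frac{c\cosh(\nu g)}{S}\big\{\alpha V-(A_kr^{-\nu-1}+B_kr^{-\nu})\big\}.
\end{align*}
By (\ref{eq:W}), $2V=(1+W_k)(A_kr^{-\nu-1}+B_kr^{-\nu})$. Thus $y_\nu=0$ when $\alpha=\alpha_k$. The sequence $y$ is symmetric, and the right side of (\ref{eq:rec}) is zero for $|n|\le\nu-1$. Hence $y_n$ is a multiple of $\cosh(ng)$ for $|n|\le\nu$, and so it vanishes there.

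For the comparison, let $\tau=\tanh(g/2)$ and
\[
t_k=\frac{A_k-B_k}{A_k+B_k}=\cot\frac{k\psi}{2}\cot\frac{\psi}{2}.
\]
Then $W_k=r^k(1+\tau t_k)/(1-\tau t_k)$. With $\epsilon=(\pi-m\psi)/2\in(0,\psi/2]$,
\[
t_m=\frac{\tan\epsilon}{\tan(\psi/2)},\qquad t_{m+1}=-\frac{\tan(\psi/2-\epsilon)}{\tan(\psi/2)},
\]
and
\[
\tfrac12\log(W_{m+1}/W_m)=\artanh\tau-\artanh(\tau t_m)-\artanh(\tau|t_{m+1}|).
\]
The functions $\tan$ on $[0,\pi/2)$ and $\artanh$ on $[0,1)$ are convex and vanish at zero, so they are superadditive. Hence $t_m+|t_{m+1}|\le1$, and the last display is nonnegative. It is zero when $\epsilon=\psi/2$.
\end{proof}

\begin{Lemma}\label{lem:lattice}
$\cQ_{\alpha_m}(a)\ge0$ for every nonnegative, finitely supported sequence $a$.
\end{Lemma}

\begin{proof}
Fix a finite window of more than $\pi/\psi+2$ consecutive indices. Let $\alpha^*$ be the maximum of $-\cQ_0(a)/N(a)$ over nonzero $a\ge0$ supported in the window. It exists by homogeneity and compactness. Then $\cQ_{\alpha^*}\ge0$ on these sequences, with equality exactly at the maximizers. A shift of $a^{(m)}$ fits in the window, so $\alpha^*\ge\alpha_m>0$ by Lemma~\ref{lem:cos}. It suffices to show that $\alpha^*\le\alpha_m$.

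Let $a$ be a maximizer, and compute $y$ with $\alpha=\alpha^*$. Because $\alpha^*>0$, $K_{\alpha^*}(ng)$ is strictly increasing in $n\ge1$. If the support of $a$ had a gap, moving the part to the right of the gap one step to the left would make $\cQ_{\alpha^*}$ negative. Hence the support consists of $k$ consecutive indices, for some $k$. The first-order conditions give $y_n=0$ on the support. Adding to $a$ its mirror image on the same support preserves these equations, and so gives a symmetric maximizer. We center its index at zero.

By (\ref{eq:rec}), $a_{n+1}+a_{n-1}=2a_n\cos\psi$ for $|n|\le\nu-1$. Together with symmetry, this shows that $a$ is a positive multiple of $a^{(k)}$, and we take $a=a^{(k)}$. All $k$ entries are positive and $\psi\le\pi/2$, so $\nu\psi<\pi/2$, that is, $(k-1)\psi<\pi$.

The window is therefore long enough for us to shift $a$ so that the index following its support also lies in the window. The first-order condition at that index is $y_{\nu+1}\ge0$. By (\ref{eq:next}), $B_k\ge0$, so $(k+1)\psi\ge\pi$. The two inequalities for $k$ give $k\in\{m,m+1\}$. Lemma~\ref{lem:cos} now yields $\alpha^*=\alpha_k\le\alpha_m$.
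\end{proof}

\subsection*{A.2: Proof of the inequality in Theorem~\ref{thm:main}}
Fix $\psi$. Put $\lambda=1-\cos\psi/C\in(0,1]$, $w=W(\psi)/\{1+W(\psi)\}$, and
\[
G(v)=(q-v)_++\lambda(v-w),\qquad 0\le v\le1 .
\]
We must show that $\E[G(p)]\ge0$. The function $G$ is convex, and it is nonincreasing on $[0,1/2]$. Let $\widehat G(v,v')=(v+v')G(v/(v+v'))$, with $\widehat G(0,0)=0$. This function is continuous, convex and positively homogeneous on $[0,\infty)^2$, and hence subadditive. For probability vectors $P,Q$ of equal length, set
\[
\Phi(P,Q)=\sum_{j<k}\widehat G(P_jQ_k,P_kQ_j)+G(1/2)\sum_jP_jQ_j .
\]

\emph{Step 1: finitely many cells.} Split $\mathbb{R}$ into $n$ consecutive intervals, each of $\xi_1$-probability $P_j=1/n$, and let $Q_j$ be their $\xi_2$-probabilities. For $j<k$, the event that $\lo$ is in cell $j$ and $\hi$ is in cell $k$ has probability $P_jQ_k+P_kQ_j$. The integral of $p$ over this event is $P_jQ_k$. The two doses share a cell with probability $1/n$. Jensen's inequality gives
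\[
\E[G(p)]\ge\Phi(P,Q)-\frac2n\max|G| .
\]
It therefore suffices to show that $\Phi\ge0$ for all probability vectors. By continuity, we may assume that all entries are positive.

\emph{Step 2: an increasing likelihood ratio.} We pool adjacent violators, as in \citet{ayer}. If $Q_{j+1}/P_{j+1}\le Q_j/P_j$, merge cells $j$ and $j+1$. The terms that involve a third cell do not increase, by subadditivity. The term $\widehat G(P_jQ_{j+1},P_{j+1}Q_j)$ is replaced by $(P_jQ_{j+1}+P_{j+1}Q_j)G(1/2)$. This is no larger, because $P_jQ_{j+1}\le P_{j+1}Q_j$ and $G$ is nonincreasing on $[0,1/2]$. After finitely many merges, $Q_j/P_j$ is strictly increasing and $\Phi$ has not increased.

\emph{Step 3: a quadratic form.} Put $b_j=\sqrt{P_jQ_j}$ and $x_j=\frac12\log(Q_j/P_j)$. Then $P_jQ_k=b_jb_ke^{x_k-x_j}$, and $x_j$ is increasing. We have $q=r/(2C)$, $1-q=r^{-1}/(2C)$, $c=S/(C\lambda)$ and $\alpha_m=2(1-w)$. Hence
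\begin{align*}
\cosh x\cdot G\Big(\frac{e^{|x|}}{2\cosh x}\Big)
&=\frac{\{\sinh(g-|x|)\}_+}{2C}+\lambda\Big\{(1-w)\cosh x-\frac{e^{-|x|}}2\Big\}\\
&=\frac\lambda2K_{\alpha_m}(x).
\end{align*}
Writing $K=K_{\alpha_m}$, we conclude that
\begin{equation}\label{eq:form}
\Phi(P,Q)=\frac\lambda2\sum_{j,k}b_jb_kK(x_k-x_j).
\end{equation}

\emph{Step 4: passage to the lattice.} We have
\[
K(x)=\sum_{n\in\mathbb{Z}}K(ng)H(x-ng).
\]
Indeed, on each interval $[ng,(n+1)g]$ both sides are linear combinations of $e^x$ and $e^{-x}$, and they agree at the two endpoints. Next let $\chi(t)=e^t\mathbf{1}\{0\le t<g\}$. For $0\le x\le g$,
\[
\int\chi(t)\chi(t+x)\,dt=\int_0^{g-x}e^{2t+x}\,dt=r\sinh(g-x).
\]
The integral on the left is even in $x$ and vanishes for $|x|>g$, so it equals $rSH(x)$ for all $x$. Define $v(t)=\sum_jb_j\chi(t-x_j)$, which is nonnegative and has bounded support. Then
\[
\int v(t)v(t+ng)\,dt=rS\sum_{j,k}b_jb_kH(x_k-x_j-ng),
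\]
and therefore
\begin{align*}
rS\sum_{j,k}b_jb_kK(x_k-x_j)&=\sum_nK(ng)\int v(t)v(t+ng)\,dt\\
&=\int_0^g\cQ_{\alpha_m}\big((v(t+ng))_{n\in\mathbb{Z}}\big)\,dt .
\end{align*}
The integrand is nonnegative by Lemma~\ref{lem:lattice}. With (\ref{eq:form}), this proves (\ref{eq:main}). \qed

\subsection*{A.3: Proof of attainment in Theorem~\ref{thm:main}}
If $0<\theta\le1/2$, take two normal densities with unit variance and the required $\theta$. If $\theta=0$, put $\xi_2$ entirely to the left of $\xi_1$. In both cases $p\le1/2$, so $\E[(q-p)_+]=q-\theta$, which is the term $\psi=\pi/2$ in (\ref{eq:main}). If $\theta=1$, then $p=1$ and the left side is zero. So is the supremum, on letting $\psi\to0$.

It remains to treat $1/2<\theta<1$. For a nonzero, finitely supported $a\ge0$, define the \emph{staircase population}
\begin{equation}\label{eq:stair}
\xi_1(z)\propto a_nr^{-n},\qquad \xi_2(z)\propto a_nr^{n},\qquad n\le z<n+1 .
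\end{equation}
The product of the two normalizing sums is $N(a)$. When the doses lie $d\ge0$ cells apart, $p=\Gamma^d/(1+\Gamma^d)$. Thus $\E[G(p)]=\Phi(P,Q)$ for the cell probabilities $P,Q$, and (\ref{eq:form}) gives
\[
\E[G(p)]=\frac{\lambda\,\cQ_{\alpha_m}(a)}{2N(a)}.
\]
Call $a$ \emph{extremal} if $\cQ_{\alpha_m}(a)=0$ for some $\psi$. Every extremal $a$ gives equality in (\ref{eq:main}). We construct a continuous path of extremal sequences, shifting each support to start at index 1.

Let $k\ge1$ and $\psi=\pi/(k+1)$. Then $m=k$, $B_k=0$ and $\alpha_k=\alpha_{k+1}$. By Lemma~\ref{lem:cos} and (\ref{eq:next}), both $a^{(k)}$ and $a^{(k+1)}$ have $y_1=\dots=y_{k+1}=0$. Hence the whole segment from $a^{(k)}$ to $a^{(k+1)}$ is extremal. Now let $\psi$ decrease from $\pi/(k+1)$ to $\pi/(k+2)$. The sequence $a^{(k+1)}$ changes continuously. It remains extremal, since $m=k+1$ for $\pi/(k+2)\le\psi<\pi/(k+1)$. Joining these pieces for $k=1,2,\dots$ gives the path.

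The mean $\theta$ is continuous along the path, and it equals $1/2$ at the starting point $a^{(1)}$. At $a=a^{(k)}$ with $\psi=\pi/(k+1)$, we have $a_n=\sin(n\psi)\le1$ for $1\le n\le k$. Since $N(a)\ge(\sum_na_n)^2$,
\[
0\le\lambda(w-\theta)=\E[(q-p)_+]=\Big(q-\frac12\Big)\frac{\sum_na_n^2}{N(a)}\le\frac1{\sum_na_n}\longrightarrow0
\]
as $k\to\infty$. Also $\lambda\ge1-1/C>0$ and $w\to1$, so $\theta\to1$. By the intermediate value theorem, every $\theta\in(1/2,1)$ occurs. \qed

\subsection*{A.4: Proofs of Corollaries~\ref{cor:tv} and \ref{cor:fit}}
\begin{proof}[Proof of Corollary~\ref{cor:tv}]
We use $\E|p-q|=2\E[(q-p)_+]+\theta-q$. The condition $\Gamma<7+4\sqrt3$ is equivalent to $C<2$.

If $C<2$, take $\psi=\arccos(C/2)$, so that $\lambda=1/2$. Theorem~\ref{thm:main} gives $\E|p-q|\ge w-q$, and the staircase population with $a=a^{(m)}$ attains it. This is the stated value. It is positive because $\psi<\pi/3$, whence $W(\psi)>r^3>\Gamma$.

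If $C\ge2$, let $\psi\to0$ in (\ref{eq:main}). Then $\E[(q-p)_+]\ge(1-1/C)(1-\theta)\ge(1-\theta)/2$, so $\E|p-q|\ge1-q$. Equality holds when $\theta=1$.

Finally, $\Gamma\le3+2\sqrt2$ means $C\le\sqrt2$. Then $m=3$, $a^{(3)}=(C/2,1,C/2)$ and $N(a^{(3)})=(1+C^2)^2$. Doses that are zero, one and two cells apart contribute $1+C^2/2$, $0$ and $C^2/2$ times $(q-1/2)/N(a^{(3)})$ to $\E|p-q|$. Thus $\Delta(\Gamma)=(q-1/2)/(1+C^2)$. Substituting $C^2=(1+\Gamma)^2/(4\Gamma)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fit}]
The inequality is trivial for $\theta\in\{0,1/2,1\}$, and by symmetry we may assume $1/2<\theta<1$. Choose $\Gamma$ so that $q=\theta$, and take $\psi=\pi/4$. Then $W(\psi)=\Gamma^2$, and
\[
w-\theta=\frac{\tanh2g-\tanh g}{2}=\frac{\tanh g}{2(2C^2-1)}.
\]
Theorem~\ref{thm:main} gives
\[
\E|p-\theta|=2\E[(\theta-p)_+]\ge\Big(2-\frac{\sqrt2}{C}\Big)\frac{\tanh g}{2(2C^2-1)}
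=\frac{\sqrt2C}{\sqrt2C+1}\cdot\frac{\tanh g}{2C^2}.
\]
The first factor on the right is at least $2-\sqrt2$. Also $\tanh g=2\theta-1$ and $C^{-2}=4\theta(1-\theta)$, which proves the inequality.

For the constant, use (\ref{eq:stair}) with $a=(\epsilon,\frac12-\epsilon,\frac12-\epsilon,\epsilon)$ and $\epsilon=(2-\sqrt2)/4$, and let $g\to0$. Let $d$ be the distance between the cells of the two doses. Then $p=1/2+gd/2+O(g^2)$. In the limit the two cells are independent with distribution $a$, so that
\[
\E[d]\to4\epsilon(1-\epsilon)+\tfrac12=1,\qquad \E|d-1|\to2\sum_na_n^2=2-\sqrt2 .
\]
Hence $\theta(1-\theta)(2\theta-1)\sim g/4$ and $\E|p-\theta|\sim(2-\sqrt2)g/2$. Their ratio tends to $4-2\sqrt2$.

If $p$ is almost surely constant, the inequality forces $\theta\in\{0,1/2,1\}$. If $p=1/2$ almost surely, then $\xi_1(s)\xi_2(t)=\xi_2(s)\xi_1(t)$ almost everywhere on $\mathbb{R}^2$. Integrating over $t$ gives $\xi_1=\xi_2$. The converse is immediate.
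\end{proof}

\subsection*{A.5: Proof of Theorem~\ref{thm:hell}}
For one pair and $s<t$, let
\[
R(s,t)=\sqrt{q\,\xi_1(s)\xi_2(t)}+\sqrt{(1-q)\,\xi_2(s)\xi_1(t)},
\]
and write $R_i$ for this function in pair $i$. Let $\phi$ be the density of the absolutely continuous part of the law, under $Q$, of all the smaller and larger doses. Summing over the $2^I$ allocations gives $\int\sqrt{dP\,dQ}=\int\sqrt{\phi}\,\prod_iR_i$. By the Cauchy--Schwarz inequality, the maximum over $Q$ is $\prod_i(\iint R_i^2)^{1/2}$, attained at $\phi\propto\prod_iR_i^2$.

It remains to bound $\iint R^2$ for one pair. Since $2q-1=\tanh g$ and $\sqrt{q(1-q)}=1/(2C)$,
\begin{equation}\label{eq:R}
\iint_{s<t}R^2=1-q+\theta\tanh g+\frac1{2C}\Big(\int\sqrt{\xi_1\xi_2}\Big)^2 .
\end{equation}
Let $F_1,F_2$ be the distribution functions of $\xi_1,\xi_2$, and put
\[
v(z)=\rho(\Gamma)^2-(1-q)-F_1(z)\tanh g=\tanh g\,\Big\{\frac{e^{2S}}{e^{2S}-1}-F_1(z)\Big\}>0 .
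\]
Because $\theta=\int F_1\xi_2$, we have $\int v\xi_2=\rho(\Gamma)^2-(1-q)-\theta\tanh g$. Because $F_1(\tZ_1)$ is uniform, $\int\xi_1/v=2S/\tanh g=2C$. The Cauchy--Schwarz inequality $(\int\sqrt{\xi_1\xi_2})^2\le\int v\xi_2\cdot\int\xi_1/v$ and (\ref{eq:R}) now give $\iint R^2\le\rho(\Gamma)^2$.

Equality holds exactly when $\xi_2\propto\xi_1/v^2$. After integration, this reads $F_2=F_1/\{e^{2S}-(e^{2S}-1)F_1\}$, or $\logit F_2=\logit F_1-2S$. Finally, $2S=\Gamma^{1/2}-\Gamma^{-1/2}$, and $\rho(\Gamma)<1$ because $\sinh g>g$. \qed

\bigskip
\begin{center}
{\large\bf Supplementary Material B: Proofs for Section~\ref{sec:design}}
\end{center}

\subsection*{B.1: Proof of Theorem~\ref{thm:design}}
Write $\nabla h=h(\hi)-h(\lo)$. In a compatible population, (\ref{eq:p}) gives $\logit p=\nabla h$ with $h=\log(\xi_2/\xi_1)$. Conversely, every $h:J\to\mathbb{R}$ arises in this way up to an additive constant. To see this, let $\tZ$ have density $f_0$, let $U$ be binary with $\logit P(U=1\mid\tZ=z)=-h(z)$, and take $u_1=1$ and $u_2=0$.

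(i) If $\nabla h$ is a nonzero constant $b$, then $\ell=h/b$ shows that $\mu$ is graded. Conversely, suppose $\nabla\ell=1$. For $u\in[0,1]$, the right side of (\ref{eq:pop}) is positive on $J$ and at most $f_0$, so it can be normalized. For $u\in\{0,1\}$, it is the construction above with $h=\gamma\ell$, so the population is compatible when $U$ has that binary law. Under (\ref{eq:pop}), $\logit p=\gamma(u_1-u_2)\nabla\ell=\gamma(u_1-u_2)$, which is (\ref{eq:gamma}).

(ii) After scaling by $\log\Gamma$, we must show that the infimum of $\E_\mu|\nabla h-1|$ over real-valued $h$ is $\kappa(\mu)$. It is clearly at most $\kappa(\mu)$. Given $h$, let $\ell_v=\lfloor h+v\rfloor$ with $v$ uniform on $[0,1)$. For fixed doses, $\nabla\ell_v$ takes only the values $\lfloor\nabla h\rfloor$ and $\lceil\nabla h\rceil$, and its mean is $\nabla h$. The function $|x-1|$ is affine between consecutive integers. Hence
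\[
\E_\mu|\nabla h-1|=\int_0^1\E_\mu|\nabla\ell_v-1|\,dv\ge\kappa(\mu).
\]

(iii) Truncating $h$ at $\pm n$ does not increase $|\nabla h|$. By dominated convergence and (ii), $\kappa(\mu)$ is therefore the distance in $L^1(\mu)$ from the constant $1$ to the subspace $\{\nabla h:h\text{ bounded}\}$. By the Hahn--Banach theorem, this distance is the maximum of $\E_\mu[\varphi]$ over $\varphi$ in the unit ball of $L^\infty(\mu)$ that annihilate the subspace.

(iv) If $\nabla\ell=1$, then $\nabla\lfloor\ell\rfloor=1$, so $\kappa(\mu)=0$. Conversely, if $\kappa(\mu)=0$, there are Borel functions $\ell_n$ with $\nabla\ell_n\to1$ almost surely. Write $s\sim t$ if $\ell_n(t)-\ell_n(s)$ has a finite limit. This is a Borel equivalence relation, and at most countably many of its classes have positive Lebesgue measure. In each such class choose a point $z_0$, and set $\ell(z)=\lim_n\{\ell_n(z)-\ell_n(z_0)\}$ on the class. Set $\ell=0$ elsewhere. By Fubini's theorem, the pairs $s\sim t$ whose class is null form a Lebesgue null set, and hence a $\mu$-null set. Since $\lo\sim\hi$ almost surely, it follows that $\nabla\ell=1$ almost surely. \qed

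\subsection*{B.2: Proof of Theorem~\ref{thm:strong}}
(a) If $\Lambda\ge|J|/2$, every pair straddles the midpoint of $J$. The indicator of the upper half of $J$ then serves as $\ell$. If $\Lambda<|J|/2$, there are three nondegenerate intervals in $J$ separated by gaps longer than $\Lambda$. Were $\mu$ graded, almost every triple $z_1<z_2<z_3$ from these intervals would satisfy
\[
\ell(z_2)-\ell(z_1)=\ell(z_3)-\ell(z_2)=\ell(z_3)-\ell(z_1)=1,
\]
which is impossible. Theorem~\ref{thm:design}(iv) gives $\kappa(\mu)>0$.

(b) Since $F_0$ maps $J$ bijectively onto $(0,1)$, we may work with ranks. A pair with gap $d=t-s>1/2$ straddles $1/2$. For $d<1/2$, the values of $s\in(0,1-d)$ for which the pair does not straddle $1/2$ have total length $1-2d$. The fraction of pairs on one side of the median is thus
\[
\kappa_0=\int_0^{1/2}(1-2d)\,\omega(d)\,\mathrm{d}d .
\]
Taking $\ell(z)=\mathbf{1}\{z>1/2\}$ gives $\kappa(\mu)\le\kappa_0$.

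For the reverse inequality, let $\varphi=1$ when $d\le1/2$, and let $\varphi=-\omega(1-d)/\omega(d)$ when $d>1/2$, with $0/0=0$. Then $|\varphi|\le1$ because $\omega$ is nondecreasing. For bounded $h$, put
\[
T_h(d)=\int_0^{1-d}\{h(s+d)-h(s)\}\,ds=\int_0^1h-\int_0^dh-\int_0^{1-d}h .
\]
This satisfies $T_h(d)=T_h(1-d)$. Consequently,
\begin{align*}
\E_\mu[\varphi\nabla h]&=\int_0^{1/2}\omega(d)\{T_h(d)-T_h(1-d)\}\,\mathrm{d}d=0,\\
\E_\mu[\varphi]&=\int_0^{1/2}\omega(d)\{(1-d)-d\}\,\mathrm{d}d=\kappa_0 .
\end{align*}
Theorem~\ref{thm:design}(iii) gives $\kappa(\mu)\ge\kappa_0$. For the rank caliper, $\omega(d)=2(1-\Lambda)^{-2}\mathbf{1}\{d\ge\Lambda\}$, and integration gives the stated formula.

(c) Each marginal density of $\mu$ is at most $2f_0/\varrho$. Because $e$ is strictly decreasing, the only such density that maximizes $\E_\mu[e(\lo)]$ is $2f_0/\varrho$ restricted to $\{F_0<\varrho/2\}$. Likewise, the only one that minimizes $\E_\mu[e(\hi)]$ is $2f_0/\varrho$ restricted to $\{F_0>1-\varrho/2\}$. These sets are disjoint, so the two choices are jointly feasible. Every maximizing design therefore has these marginals. All its pairs straddle the median, and it is graded.

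Finally, if $\Lambda>|J|/2$ in (a) or $\varrho<1$ in (c), there are $z_-<z_+$ such that $\lo\le z_-$ and $\hi\ge z_+$ almost surely. Choose a smooth $\ell$ that equals $0$ up to $z_-$ and $1$ from $z_+$ on. Then (\ref{eq:pop}) belongs to $\mathcal{G}$, with $\vartheta(z,u)=\exp\{-\gamma u\ell(z)\}$. \qed

\end{document}
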